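\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}

\title{Optimal nilpotence bounds for equivariant Chow rings}
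\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a linear algebraic group $G\subseteq GL(n)$ act on a smooth scheme $X$ over a field of characteristic not $p$. Hemminger computed the localization of the mod $p$ Chow ring $CH^*_GX$ away from $m$-nilpotent modules, and showed that it recovers the ring once $m-\dim X$ exceeds a quadratic function of $n$. We replace this function by an explicit one that is smaller than $(1+1/p)n$ and is optimal for every $n$ and $p$. We also find the optimal bounds for injectivity of the localization map and for all higher nilpotence degrees.
\end{abstract}

By Quillen's theorem \cite{Quillen71}, the elementary abelian $p$-subgroups of a compact Lie group determine its mod $p$ cohomology up to F-isomorphism. Henn, Lannes, and Schwartz \cite{HLS} showed that the missing information lies in a finite range of degrees in the cohomology of their centralizers.

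Hemminger proved the corresponding result for the mod $p$ equivariant Chow ring of a smooth $G$-scheme $X$. Over an algebraically closed field, say, his main theorem \cite[Theorem 5.6]{Hem} identifies the localization of $CH^*_GX$ away from $m$-nilpotent unstable modules with a map
\[
\lambda_m\colon CH^*_GX\to \Eq\Big(\prod_E CH^*_E\otimes CH^{<m}_{C_G(E)}X^E\rightrightarrows
\prod_{E_1\to E_2}CH^*_{E_1}\otimes\big(CH^*_{E_1}\otimes CH^*_{C_G(E_2)}X^{E_2}\big)^{<m}\Big),
\]
where $E$ runs through the elementary abelian $p$-subgroups of $G$. To use this as a description of the Chow ring itself, one has to know how large $m$ must be. Let $d_0$ and $d_1$ be the least integers such that $\lambda_m$ is injective for $m>d_0$ and bijective for $m>d_1$. They begin a sequence $d_0\le d_1\le d_2\le\cdots$ of invariants defined in Section \ref{sec:unstable}.

For $G\subseteq GL(n)$, Hemminger bounded $d_0-\dim X$ and $d_1-\dim X$ by $n^2-\dim G$ and $2n^2-\dim G$. For finite $G$ he obtained $n(n-1)/2$ and $n(n-1)$, and he expected that these bounds could be improved \cite[Theorem 6.2]{Hem}. A linear bound was known for $d_0$ when $G$ is finite and $X$ is a point. In that case Totaro proved $d_0\le n-c$, where $c$ is the rank of the center of a Sylow $p$-subgroup \cite[Theorem 12.7]{Totaro14}. This is still the bound used in computations \cite{Ziegler}.

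We determine the optimal bounds. Let $s(n)$ be the sum of the digits of $n$ in base $p$, and let $q$ be the largest power of $p$ with $q\le n$. For $n\ge p$, put
\[
b_{2i}(n)=n-s(n)+iq,\qquad b_{2i+1}(n)=n-s(n)+iq+q/p.
\]
For $n<p$, put $b_j(n)=0$.

\begin{thm*}[see Theorem \ref{thm:upper}]
Let $G\subseteq GL(n)$ be a linear algebraic group over any field of characteristic not $p$, acting on a smooth scheme $X$. Then
\[
d_j(CH^*_GX)\le \dim X+b_j(n)\qquad\text{for all }j\ge0.
\]
In particular, $\lambda_m$ is injective for $m>\dim X+n-s(n)$ and is an isomorphism for $m>\dim X+n-s(n)+\lfloor q/p\rfloor$.
\end{thm*}

A refinement that takes account of the center of $G$ contains Totaro's bound. None of the numbers $b_j(n)$ can be lowered.

\begin{thm*}[see Theorem \ref{thm:sharp}]
Let $k_0$ be algebraically closed of characteristic not $p$. For every $n$ there are a finite $p$-group $G\subseteq GL(n)$ and a smooth $G$-variety $X$ over a rational function field over $k_0$ such that
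\[
d_j(CH^*_GX)=\dim X+b_j(n)\qquad\text{for all }j\ge0.
\]
Over $k_0$ itself there is an example with $d_j=\dim X+b_j(n)-\lfloor\log_pn\rfloor$ for all $j$.
\end{thm*}

Little is gained by restricting to classifying spaces.

\begin{cor*}[see Corollary \ref{cor:point}]
Over an algebraically closed field of characteristic not $p$, the maximum of $d_0(CH^*_G)$ over all $G\subseteq GL(n)$ is $n-O_p(\log^2n)$. The same holds for the maximum over finite $p$-groups.
\end{cor*}

We do not know the exact maximum when the field is required to be algebraically closed, or when $X$ is required to be a point.

The closest results in topology are due to Kuhn \cite{Kuhn07,Kuhn13}, who computed $d_0$ and $d_1$ for $p$-central groups and bounded $d_0$ for compact Lie groups, and to Heard \cite{Heard}, who treated $d_0$ for Noetherian unstable algebras. We have no Noetherian hypothesis, but we take from Kuhn the use of primitives together with Castelnuovo--Mumford regularity. The regularity argument is that of Symonds \cite{Symonds}, in the form Totaro gave it for Chow rings. We link the two by a complex of centralizers in the spirit of Henn \cite{Henn97}, analyzed by a version of Quillen's conical contraction \cite{Quillen78}. Groups of positive dimension are handled by showing that $CH^*_GX$ is a summand of the equivariant Chow ring for a finite $p$-subgroup (Theorem \ref{thm:finite}).

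After the notation in Section \ref{sec:notation}, Sections \ref{sec:unstable} and \ref{sec:hopf} develop the algebra. Section \ref{sec:finite} contains the reduction to finite groups. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

\section{Notation}\label{sec:notation}

Fix a prime $p$ and a field $k$ of characteristic not $p$. Linear algebraic groups are smooth, but need not be connected or split. As in \cite{Hem}, schemes are quasi-projective over $k$, and $G$-schemes carry an equivariant ample line bundle. The dimension of a scheme is the largest dimension of a component. Chow groups have coefficients in $\F_p$ unless we call them integral, and $CH^*_G=CH^*_G(\Spec k)$. We identify a character with its first Chern class.

For a power $q>1$ of $p$, set
\[
\eps_{2i}(q)=iq,\qquad \eps_{2i+1}(q)=iq+q/p,
\]
and set $\eps_j(1)=0$. Thus $b_j(n)=n-s(n)+\eps_j(p^{\lfloor\log_pn\rfloor})$. The function $\eps_j(q)$ is nondecreasing in $j$ and $q$, and
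\begin{equation}\label{eq:eps}
\eps_i(q)+\eps_j(q)\le\eps_{i+j}(q),\qquad \eps_j(q)-\eps_{j-1}(q)\ge q/p\quad(q>1).
\end{equation}

We will use the following lemma of Totaro several times.

\begin{lem}[{\cite[Lemma 5.3]{Totaro14}}]\label{lem:torus}
If a split torus of rank $m$ acts with finite stabilizers on a smooth scheme $Z$, then $CH^iZ=0$ for $i>\dim Z-m$.
\end{lem}

\section{Nilpotence degrees of unstable modules}\label{sec:unstable}

Let $\U$ be the category of evenly graded unstable modules over the mod $p$ Steenrod algebra, with degrees halved. The suspension $\Sigma$ raises this degree by one. Brosnan's operations \cite{Brosnan} make $CH^*_GX$ an object of $\U$. We write $\St$ for the total operation, so that $\St(y)=y+y^p$ for a divisor class $y$.

For an elementary abelian $p$-group $V$, the ring $CH^*_V$ is polynomial on generators of degree one. The functor $CH^*_V\otimes-$ on $\U$ has a left adjoint $T_V$, which is exact and commutes with suspension (\cite{Lannes}, \cite[Section 3]{Hem}). The localizing subcategory $\Nil_m$ consists of the modules $N$ such that every $T_VN$ vanishes in degrees less than $m$ \cite[Lemma 5.1]{Hem}. It contains all submodules of $m$-fold suspensions.

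For $M\in\U$, let $d_j(M)$ be the least $d\ge0$, or $\infty$ if there is none, such that
\[
\Ext^i_{\U}(N,M)=0\qquad\text{for all }i\le j\text{ and all }N\in\Nil_{d+1}.
\]
For $j=0$ this condition says that the localization map of $M$ away from $\Nil_{d+1}$ is injective, and for $j=1$ it says that this map is bijective. So $d_0$ and $d_1$ are the invariants of \cite{Hem}. Put $d_{-1}=0$. A short exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{equation}\label{eq:ses}
\begin{gathered}
d_jM\le\max(d_jM',d_jM''),\qquad d_jM'\le\max(d_jM,d_{j-1}M''),\\
d_jM''\le\max(d_jM,d_{j+1}M').
\end{gathered}
\end{equation}

\begin{lem}\label{lem:complex}
Let $0\to M\to C^0\to C^1\to\cdots$ be a complex in $\U$ with cohomology $\HH^{-1},\HH^0,\dots$. Suppose that $d_{j-t}(C^t)\le D$ for $0\le t\le j$ and that $d_j(\HH^t)\le D$ for all $t$. Then $d_j(M)\le D$.
\end{lem}

\begin{proof}
Let $B^t\subseteq Z^t\subseteq C^t$ be the coboundaries and cocycles. By \eqref{eq:ses},
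\[
d_{j-t}B^t\le\max(D,d_{j-t}Z^t)\le\max(D,d_{j-t-1}B^{t+1})\qquad(0\le t\le j).
\]
Hence $d_jB^0\le D$. The module $M$ is an extension of $B^0$ by $\HH^{-1}$.
\end{proof}

\begin{lem}\label{lem:K}
Let $q_1,\dots,q_c$ be powers of $p$ with maximum $q$, where $q=1$ if $c=0$. Let $K=\F_p[y_1^{q_1},\dots,y_c^{q_c}]\subseteq CH^*_V=\F_p[y_1,\dots,y_c]$, and let $a\ge0$.
\begin{enumerate}[a)]
\item If $F\in\U$ vanishes above degree $a$, then $d_j(K\otimes F)\le a+\eps_j(q)$.
\item We have $d_j(\Sigma^aK)=a+\eps_j(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We induct on $\prod q_i$. If $q=1$, adjunction gives $\Ext^i(N,K\otimes F)=\Ext^i(T_VN,F)$. For $N\in\Nil_{a+1}$, the module $T_VN$ has a resolution by free unstable modules on generators of degree greater than $a$. These have no nonzero maps to $F$, so all the Ext groups vanish.

Otherwise, assume that $q_1=q>1$. Put $z=y_1^{q/p}$ and $K'=K[z]\subseteq CH^*_V$. Since $\St(z)=z+z^p$ has derivative $1$, the derivation $\partial=\partial/\partial z$ of $K'$ commutes with $\St$. We obtain an exact sequence in $\U$,
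\[
0\to K\to K'\xrightarrow{\partial}\Sigma^{q/p}K'\xrightarrow{\partial^{p-1}}\Sigma^qK'\xrightarrow{\partial}\Sigma^{q+q/p}K'\to\cdots.
\]
Tensoring with $F$ resolves $K\otimes F$ by the modules $C^t=K'\otimes\Sigma^{\eps_t(q)}F$. Induction and \eqref{eq:eps} give
\begin{equation}\label{eq:Ct}
d_i(C^t)\le a+\eps_{i+t}(q).
\end{equation}
Now apply Lemma \ref{lem:complex}.

(b) Since $d_0(\Sigma^aK)\ge a$, we may assume that $q>1$ and $j>0$. Take $F=\Sigma^a\F_p$ above, and let $Z^t\subseteq C^t$ be the cocycles. The last inequality of \eqref{eq:ses}, applied $j$ times, and \eqref{eq:Ct} give
\[
d_0(Z^j)\le\max\big(a+\eps_{j-1}(q),\,d_j(\Sigma^aK)\big).
\]
But $Z^j$ is a nonzero submodule of $\Sigma^{a+\eps_j(q)}K'$, so $d_0(Z^j)\ge a+\eps_j(q)$.
\end{proof}

\section{Chow rings as Hopf modules}\label{sec:hopf}

In this section $k$ contains the $p$th roots of unity. Let $T\subseteq GL(n)$ be the diagonal torus and $S$ its $p$-torsion subgroup, so that $CH^*_TZ=CH^*_SZ$ for every smooth $T$-scheme $Z$. For a subgroup $E\subseteq S$, write $k^n=\bigoplus V_\chi$ for the decomposition into nonzero $E$-eigenspaces. The centralizer of $E$ is $L_E=\prod GL(V_\chi)$. The ring $R_E=CH^*_{L_E}$ is polynomial on the Chern classes of the $V_\chi$.

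Let $U_E\subseteq L_E$ be the group of upper unitriangular matrices. Then $CH^*_S$ is a finite free $R_E$-module whose top generator has degree $\dim U_E$. For a smooth $L_E$-scheme $Z$, the projective bundle formula gives
\begin{equation}\label{eq:flag}
CH^*_SZ=CH^*_{L_E}Z\otimes_{R_E}CH^*_S.
\end{equation}

Let $I$ be the kernel and $K$ the image of the restriction $R_E\to CH^*_E$. This map sends $c_i(V_\chi)$ to $\binom{\dim V_\chi}{i}\chi^i$. Hence $K$ is generated by the classes $\chi^{q_\chi}$, where $q_\chi$ is the largest power of $p$ dividing $\dim V_\chi$. List the $\chi$ in order of increasing $q_\chi$, and discard those that are linear combinations of earlier ones. What remains is a basis $y_1,\dots,y_c$ of $CH^1_E$. With $q_i=q_{y_i}$, we have
\[
K=\F_p[y_1^{q_1},\dots,y_c^{q_c}].
\]
Let $\zeta_i\in R_E$ be the scalar multiple of $c_{q_i}(V_{y_i})$ that restricts to $y_i^{q_i}$. Put
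\[
e(E)=\sum_i(q_i-1),\qquad q(E)=\max(1,q_1,\dots,q_c).
\]
We have $\sum q_i\le n$. Adding terms equal to $1$, we write $n$ as a sum of $n-e(E)$ powers of $p$. Any such sum has at least $s(n)$ terms, so
\begin{equation}\label{eq:eE}
e(E)\le n-\max(s(n),\rk E),\qquad q(E)\le p^{\lfloor\log_pn\rfloor}.
\end{equation}

Multiplication $E\times L_E\to L_E$ makes $R_E$ a comodule algebra over $CH^*_E$. A \emph{Hopf module} for $E$ is an object $M\in\U$ with an $R_E$-module structure and a comodule structure $\Delta\colon M\to CH^*_E\otimes M$, both given by maps in $\U$, such that $\Delta(rx)=\Delta(r)\Delta(x)$. We impose no finiteness condition. Hopf modules form an abelian category containing $R_E$, $I$, and $K$. If $E\subseteq G\subseteq L_E$ and $E$ acts trivially on the smooth $G$-scheme $X$, then $CH^*_GX$ is a Hopf module, by the K\"unneth formula for $BE$.

An element $x\in M$ is \emph{primitive} if $\Delta x=1\otimes x$. Write $\overline M=M/(\zeta_1,\dots,\zeta_c)M$. Part (a) below is the theorem of Duflot \cite{Duflot}, with the argument of Broto and Henn \cite{BH}. Parts (b) and (c) extend arguments of Kuhn \cite{Kuhn07}.

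\begin{lem}\label{lem:hopf}
Let $M$ be a Hopf module for $E$, and let $q=q(E)$.
\begin{enumerate}[a)]
\item $M$ is free over $\F_p[\zeta_1,\dots,\zeta_c]$. Hence $M\mapsto\overline M$ is exact on Hopf modules.
\item If $\overline M$ vanishes above degree $D\ge0$, then $d_j(M)\le D+\eps_j(q)$.
\item Suppose in addition that $M$ has a nonzero primitive of degree $a$. Then $d_0(M)\ge a$. If $D-a<q/p$, then $d_j(M)\ge a+\eps_j(q)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $R_E$ act on $CH^*_E\otimes M$ through $\Delta$, and filter this module by the degree of the second factor. On each quotient $CH^*_E\otimes M^b$, the element $\zeta_i$ acts by $y_i^{q_i}$. So $CH^*_E\otimes M$ is free over $\F_p[\zeta_1,\dots,\zeta_c]$. The maps $\Delta$ and the counit make $M$ a graded direct summand of it.

(b) By (a), $\overline{I^{D+1}M}$ embeds in $\overline M$. It lies in degrees greater than $D$, so it is zero, and therefore $I^{D+1}M=0$.

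Suppose first that $IM=0$, and let $F\subseteq M$ be the unstable submodule of primitives. For $\kappa\in K$ and homogeneous $x\in F$, the element $\Delta(\kappa x)$ is $\kappa\otimes x$ plus terms whose second factor has larger degree than $x$. It follows that the map of Hopf modules $K\otimes F\to M$ is injective. By (a), $F$ embeds in $\overline M$, so $F$ vanishes above degree $D$. Moreover, $F$ contains the lowest nonzero degree of $M$. If we repeat the argument with $M/(K\otimes F)$, we reach zero after at most $D+1$ steps.

In general, apply this to each $I^iM/I^{i+1}M$. We find that $M$ has a finite filtration with quotients $K\otimes F$, where each $F$ is a trivial comodule vanishing above degree $D$. Lemma \ref{lem:K}(a) gives the bound.

(c) The filtration shows that $M$ has no primitives above degree $D$. Increasing $a$, we may take a primitive $x\neq0$ of maximal degree $a$. Steenrod operations of positive degree kill $x$, since they preserve primitives. The subcomodule $Ix$ is also zero, since its lowest degree would consist of primitives. Thus $R_Ex\cong\Sigma^aK$, and $d_0(M)\ge a$. This proves (c) if $j=0$ or $q=1$. Otherwise, Lemma \ref{lem:K}(b), \eqref{eq:ses}, and part (b) for $M/R_Ex$ give
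\[
a+\eps_j(q)\le\max\big(d_jM,\,D+\eps_{j-1}(q)\big).
\]
If $D-a<q/p$, the last term is less than $a+\eps_j(q)$ by \eqref{eq:eps}.
\end{proof}

\section{Reduction to finite \texorpdfstring{$p$}{p}-groups}\label{sec:finite}

\begin{thm}\label{thm:finite}
Let $G$ be a linear algebraic group over $k$. There are an algebraic extension $k'/k$ containing the $p$th roots of unity and a finite \'etale subgroup $\Gamma\subseteq G_{k'}$ of $p$-power order with the following property. For every smooth $G$-scheme $X$, the restriction $CH^*_GX\to CH^*_\Gamma X_{k'}$ is split injective in $\U$.
\end{thm}

Take $k'$ maximal among the algebraic extensions whose finite subextensions all have degree prime to $p$. Pushforward along a finite \'etale map commutes with Steenrod operations, and purely inseparable extensions do not change mod $p$ Chow groups. So the transfers for the finite subextensions, divided by their degrees, define a retraction in $\U$ of $CH^*_GX\to CH^*_GX_{k'}$.

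We therefore assume for the rest of this section that $k=k'$. Then $k$ is perfect, contains the $p$th roots of unity, and has pro-$p$ absolute Galois group. Every finite \'etale group has a Sylow $p$-subgroup defined over $k$, because the number of geometric Sylow subgroups is prime to $p$.

Call a subgroup $H\subseteq G$ \emph{large} if $CH^*_GX\to CH^*_HX$ is split injective in $\U$ for all $X$. This relation is transitive, and Sylow $p$-subgroups of finite \'etale groups are large. Call a linear algebraic group \emph{$p$-toral} if its identity component is a torus of $p$-power index. We pass first to a $p$-toral subgroup and then to a finite one.

The first step is a form of the Becker--Gottlieb transfer. Totaro used this transfer for Chow rings in characteristic zero \cite[Section 2.6]{Totaro14}; see \cite{CJ} for motivic versions. We give a direct construction in the generality we need. A \emph{good compactification} of $G/H$ is a smooth projective equivariant compactification whose boundary is a union of smooth $G$-stable divisors meeting transversally.

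\begin{lem}\label{lem:transfer}
If $G/H$ has a good compactification and its \'etale Euler characteristic is prime to $p$, then $H$ is large.
\end{lem}

\begin{proof}
Let $B$ be a finite-dimensional approximation to $EG\times_GX$. The compactification gives a smooth projective map $f\colon\overline Z\to B$ with relative boundary $D=\bigcup D_i$, such that $Z=\overline Z-D$ approximates $EG\times_HX$. Let $T_{\log}=T_f(-\log D)$, and let $e$ be its top Chern class. The residue map gives a trivial line subbundle of $T_{\log}|_{D_i}$, so $e|_{D_i}=0$. Hence
\[
\tau(x)=f_*(e\,\overline x),\qquad x\in CH^*Z,
\]
does not depend on the choice of an extension $\overline x\in CH^*\overline Z$. By the logarithmic Gauss--Bonnet formula, $\tau f^*$ is multiplication by $\chi(G/H)$.

Let $w$ be the multiplicative characteristic class with value $1+c_1^{p-1}$ on line bundles. Then $\St(e)=e\,w(T_{\log})$. The Riemann--Roch formula $\St(f_*z)=f_*(w(T_f)^{-1}\St z)$ of \cite{Brosnan} gives
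\[
\St(\tau x)=f_*\big(e\cdot w(T_{\log})\,w(T_f)^{-1}\St(\overline x)\big).
\]
The two bundles agree on $Z$, so the factor following $e$ is an extension of $\St(x)$. Thus $\St\tau=\tau\St$. The construction is compatible with the change of approximation, which proves the lemma.
\end{proof}

In characteristic zero, the next lemma follows from equivariant resolution of singularities.

\begin{lem}\label{lem:compact}
If $G^0$ is semisimple and adjoint and $N\subseteq G$ is $p$-toral, then $G/N$ has a good compactification.
\end{lem}

\begin{proof}
The wonderful compactification of $G^0$ \cite[Section 6.1]{BK} is smooth and projective. Its boundary has normal crossings and is the support of an effective ample divisor. It is canonical, so it is defined over $k$ and automorphisms of $G^0$ extend to it. Taking one copy for each component of $G$ gives a $G\times G$-equivariant compactification of $G$. Blow up the boundary strata in order of increasing dimension. In the resulting scheme $Z$, the boundary is a union of smooth invariant divisors meeting transversally, and is the support of an invariant effective ample divisor $D$.

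The group $N$ is linearly reductive. Use $\mathcal O(D)$ to linearize its right action on $Z$. The smooth stack $[Z^{ss}/N]$ then has a projective good moduli space. Since $G\subseteq Z$ is the nonvanishing locus of an invariant section, $G/N$ is a dense saturated open substack, and its points are properly stable.

We now apply two general theorems, both valid in any characteristic. By Edidin and Rydh \cite[Theorem 2.11]{ER}, a smooth stack with a properly stable good moduli space and a simple normal crossings divisor is transformed by a canonical sequence of saturated blowups into a smooth tame stack with such a divisor. The map of moduli spaces is projective. The complement of the new divisor is the stable part of the complement of the old one, which here is $G/N$. By Bergh and Rydh \cite[Theorem B and the remarks following it]{BR}, a further projective sequence of stacky blowups makes the coarse space smooth, with simple normal crossings boundary. This sequence is functorial for base change and for smooth stabilizer-preserving maps, so it does not alter the scheme $G/N$. Both constructions commute with base change along $G\to\Spec k$ and with automorphisms. Hence the left action of $G$ lifts to the final coarse space and preserves each of its boundary divisors.
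\end{proof}

\begin{lem}\label{lem:toral}
Every linear algebraic group $G$ has a large $p$-toral subgroup.
\end{lem}

\begin{proof}
Choose a maximal torus $T_G$ over $k$, with normalizer $N_G$. Then $N_G^0=T_G\times U_0$, with $U_0$ connected and unipotent. Let $\pi$ be a Sylow $p$-subgroup of $W=N_G/N_G^0$, and let $N_1\subseteq N_G$ be its preimage.

The extension $1\to U_0\to N_1/T_G\to\pi\to1$ splits. To see this, choose a finite Galois extension $k_1/k$, with group $\Theta$, over which all geometric points of $\pi$ lift to $N_1/T_G$. The group $(N_1/T_G)(k_1)\rtimes\Theta$ is an extension of a finite $p$-group by $U_0(k_1)$. The latter has a finite invariant filtration with uniquely $p$-divisible abelian quotients. The vanishing of $H^2$ and $H^1$ of finite $p$-groups with such coefficients gives a complement to $U_0(k_1)$ that contains $\Theta$, and hence a splitting over $k$. We obtain a $p$-toral subgroup $N\subseteq N_1$ with $N^0=T_G$ and $N/N^0=\pi$.

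Let $U$ be the unipotent radical of $G$, and put $H=U\rtimes N$. Since $H$ contains the kernel of the map from $G^0$ to its adjoint semisimple quotient, Lemma \ref{lem:compact} gives a good compactification of $G/H$. The rational \'etale cohomology of $G/N_G^0$ lies in even degrees and is the regular representation of $W$. The bundles $G/N\to G/H$ and $G/N\to G/N_1$ have affine spaces as geometric fibers. Therefore $\chi(G/H)=\chi(G/N_1)=[W:\pi]$, and $H$ is large by Lemma \ref{lem:transfer}.

Finally, consider approximations to $EH\times_NX\to EH\times_HX$. Each fiber is a torsor under a form of $U$, so it becomes an affine space over the perfect closure of the residue field. Mod $p$ higher Chow groups are invariant under purely inseparable extensions and under products with affine spaces. The localization sequence and Noetherian induction now show that $CH^*_HX\to CH^*_NX$ is an isomorphism.
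\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:toral}, we may assume that $G$ is $p$-toral. Choose a finite extension $k_1/k$ splitting the torus $G^0$, and a basis of its characters over $k_1$. Let $\Lambda$ be the disjoint union of one copy of $(G/G^0)_{k_1}$ for each member of this basis. It is a finite \'etale $G$-scheme over $k$, and the characters define an equivariant line bundle $\LL$ on it. Consider the representation $V=H^0(\Lambda,\LL^{\otimes p})$, and let $Q\subseteq V$ be the open subscheme of nowhere vanishing sections.

We claim that the surjection $CH^*_GX=CH^*_G(X\times V)\to CH^*_G(X\times Q)$ is an isomorphism. Let $\mathcal J$ be the finite \'etale scheme of nonempty subsets $J$ of $\Lambda$. Let $V'\subseteq V\times\mathcal J$ be the subbundle of sections that vanish on $J$. The proper map $V'\to V-Q$ has an equivariant section over each stratum with a fixed number of zeros, given by taking the zero set. So the kernel in question is the image of $CH^*_G(X\times V')$. Pushforward from $X\times V'$ to $X\times V\times\mathcal J$ is multiplication by the top Chern class of the bundle on $\mathcal J$ with fibers $H^0(J,\LL^{\otimes p})$. The $p$th power map $H^0(J,\LL)\to H^0(J,\LL^{\otimes p})$ is flat and equivariant, and pulls the zero section back to $p^{|J|}$ times the zero section. This Chern class therefore vanishes modulo $p$, which proves the claim.

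The scheme $Q$ has a rational point and is a torsor under the torus $Q_0=R_{\Lambda/k}\Gm$. The group $G^0$ acts on it through a $G$-equivariant homomorphism $G^0\to Q_0$ with finite kernel. Maschke's theorem, applied to rational cocharacter groups with their actions of $G/G^0$ and the Galois group, gives a $G$-stable subtorus $Q_1\subseteq Q_0$ such that $G^0\to Q_0/Q_1$ is an isogeny. Then $Q/Q_1\cong G/\Gamma_1$ for a finite subgroup scheme $\Gamma_1$. The composite
\[
CH^*_GX\to CH^*_{\Gamma_1}X=CH^*_G(X\times Q/Q_1)\to CH^*_G(X\times Q)
\]
is an isomorphism, so $\Gamma_1$ is large. Restriction to $(\Gamma_1)_{\mathrm{red}}$ is pullback along a finite flat universal homeomorphism of degree prime to $p$, and so is an isomorphism. Take $\Gamma$ to be a Sylow $p$-subgroup of $(\Gamma_1)_{\mathrm{red}}$.
\end{proof}

\section{Upper bounds for \texorpdfstring{$d_j(CH^*_GX)$}{dj}}\label{sec:upper}

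\begin{thm}\label{thm:upper}
Let $G\subseteq GL(n)$ be a linear algebraic group acting on a smooth scheme $X$. Let $C\cong\mu_p^c$, with $c\ge0$, be a central subgroup that acts trivially on $X$. Then, for all $j\ge0$,
\[
d_j(CH^*_GX)\le\dim X+n-\max(s(n),c)+\eps_j(p^{\lfloor\log_pn\rfloor})\le\dim X+b_j(n).
\]
\end{thm}

The invariant $d_j$ does not increase on passing to a direct summand, and the subgroup $\Gamma$ in Theorem \ref{thm:finite} can be enlarged to $\Gamma C$. So we assume in this section that $G$ is finite \'etale of $p$-power order and that $k$ contains the $p$th roots of unity. With the notation of Section \ref{sec:hopf}, put
\[
Y=(GL(n)\times X)/G,\qquad M_E=CH^*_{L_E}Y^E\quad(E\subseteq S).
\]
The fixed schemes $Y^E$ are smooth, and $M_E$ is a Hopf module for $E$. We will bound $d_j(M_E)$ by descending induction on $E$.

Write $H^i_\m$ for local cohomology at the ideal of elements of positive degree in $R_E$. If $E\subseteq E'$, then $R_{E'}$ is finite over $R_E$, so either ring can be used to compute the local cohomology of an $R_{E'}$-module.

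\begin{lem}\label{lem:duflot}
Let $Z$ be a smooth $S$-scheme.
\begin{enumerate}[a)]
\item For $w\in S$, let $e_w\in CH^*_S$ be the product of the first Chern classes of the characters that are nontrivial on $w$. Then $CH^*_SZ\to CH^*_SZ^w$ becomes an isomorphism after inverting $e_w$.
\item If the action extends to an action of $T$ with finite stabilizers, then $H^i_\m(CH^*_SZ)$ vanishes above degree $\dim Z-n-i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_{d,W}$ be the part of codimension $d$ of the locus with isotropy group $W\subseteq S$. By \cite[Theorem 6.7]{Totaro14} (see also \cite[Lemma 4.3]{Hem}), $CH^*_SZ$ has a finite filtration with quotients $CH^{*-d}_SZ_{d,W}$. Writing $S=W\times W'$, we have
\[
CH^*_SZ_{d,W}=CH^*_W\otimes CH^*(Z_{d,W}/W').
\]
Filter by the degree of the second factor. Then $CH^*_SZ$ has a finite filtration by $CH^*_S$-submodules whose quotients are direct sums of shifts of modules $CH^*_W$, with $W$ an isotropy group.

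(a) If $w\notin W$, then $e_w$ restricts to zero on $W$. So inverting $e_w$ kills the equivariant Chow ring of any smooth scheme on which $w$ has no fixed points. Let $\iota\colon Z^w\to Z$ be the inclusion. Applied to $Z-Z^w$, the observation shows that $\iota_*$ becomes surjective. Applied to the normal bundle of $Z^w$ minus its zero section, it shows that the top Chern class of this bundle becomes a unit, so that $\iota^*\iota_*$ becomes bijective. Hence so does $\iota^*$.

(b) By Lemma \ref{lem:torus} for $Z_{d,W}/W'$, all the shifts are at most $\dim Z-n$. The module $H^i_\m(CH^*_W)$ is zero unless $i=\rk W$, and in that case it vanishes above degree $-i$.
\end{proof}

The next lemma adapts \cite[Theorem 6.5]{Totaro14}.

\begin{lem}\label{lem:reg}
The module $H^i_\m(M_E)$ vanishes above degree $\dim X-i$.
\end{lem}

\begin{proof}
If $(g,x)$ represents a point of $Y^E$, then $g^{-1}Eg\subseteq G$. Since $G$ is finite, such $g$ form finitely many cosets of $L_E$. Thus, with $u=\dim U_E$,
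\[
\dim Y^E\le\dim X+\dim L_E=\dim X+n+2u.
\]
The order of $G$ is invertible in $k$, so $G$ acts freely on $U_E\backslash GL(n)$. Hence $Z=U_E\backslash Y^E$ exists as a smooth closed subscheme of $(U_E\backslash GL(n)\times X)/G$. It has dimension at most $\dim X+n+u$, and $T$ acts on it with finite stabilizers. Homotopy invariance and \eqref{eq:flag} give $CH^*_SZ=M_E\otimes_{R_E}CH^*_S$. As an $R_E$-module, this contains $M_E$, shifted up by $u$, as a direct summand. Now apply Lemma \ref{lem:duflot}(b).
\end{proof}

\begin{lem}\label{lem:centralizers}
There is a complex $0\to M_E\to C^0\to C^1\to\cdots$ of Hopf modules for $E$, with cohomology $\HH^t$, such that:
\begin{enumerate}[a)]
\item each $C^t$ is a finite direct sum of modules $M_{E'}$ with $E\subsetneq E'\subseteq S$;
\item each $\overline{\HH^t}$, $t\ge-1$, vanishes above degree $\dim X+e(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
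For $t\ge-1$, consider the $L_E$-scheme
\[
Y_t=\{(y,g_0,\dots,g_t)\in Y^E\times L_E^{t+1}\mid g_i^p=1,\ g_i\notin E,\ g_ig_l=g_lg_i,\ g_iy=y\},
\]
where $L_E$ acts on the $g_i$ by conjugation. The group $E$ acts trivially on $Y_t$. Put $C^t=CH^*_{L_E}Y_t$, so that $C^{-1}=M_E$. The differential is the alternating sum of the pullbacks along the maps that omit one $g_i$.

The scheme of homomorphisms $(\Z/p)^{t+1}\to L_E$ is a finite disjoint union of orbits, distinguished by the multiplicities of the characters in each $V_\chi$. Each orbit contains a tuple $\gamma$ of elements of $S$. The stabilizer of $\gamma$ is $L_{E'}$, where $E'=\langle E,\gamma\rangle$. Since $E$ is central in $L_E$, the conditions $g_i\notin E$ select a set of orbits. Thus, for $t\ge0$, the scheme $Y_t$ is a finite disjoint union of smooth schemes $L_E\times_{L_{E'}}Y^{E'}$ with $E'\supsetneq E$. This proves (a).

Let $w\in S-E$. On the fixed schemes of $w$ there are $S$-equivariant maps
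\[
Y_t^w\to Y_{t+1}^w,\qquad (y,g_0,\dots,g_t)\mapsto(y,w,g_0,\dots,g_t).
\]
They give a contracting homotopy of the augmented complex $CH^*_SY_\bullet^w$. By \eqref{eq:flag} and Lemma \ref{lem:duflot}(a), the module $\HH^t\otimes_{R_E}CH^*_S$ vanishes after inverting $e_w$.

Let $\mathfrak p$ be a prime of $CH^*_S$ that does not contain $I$. Then $\mathfrak p$ does not contain all the characters that are trivial on $E$. So the common kernel of the characters in $\mathfrak p$ contains some $w\notin E$, and $e_w\notin\mathfrak p$ for this $w$. By faithful flatness, $\HH^t$ is supported on $V(I)\subseteq\Spec R_E$. Since $I+(\zeta_1,\dots,\zeta_{\rk E})=\m$, every element of $\overline{\HH^t}$ is killed by a power of $\m$.

By Lemma \ref{lem:hopf}(a), the modules $\overline{\HH^t}$ are the cohomology of the complex $\overline{C^\bullet}$. Tensoring this complex with the \v Cech complex of $\m$ therefore gives a convergent spectral sequence
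\[
E_1^{t,i}=H^i_\m(\overline{C^t})\Longrightarrow\overline{\HH^{t+i}}.
\]
Suppose that $H^i_\m(M)$ vanishes above degree $\rho-i$ for all $i$, and that $\zeta$ is a nonzerodivisor on $M$ of degree $q\ge1$. The long exact sequence shows that $H^i_\m(M/\zeta M)$ vanishes above degree $\rho+q-1-i$. Apply this successively to the $\zeta_l$, starting from Lemma \ref{lem:reg}. It follows that all the terms $E_1^{t,i}$ vanish above degree $\dim X+e(E)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Conjugating $G$, we may assume that $C\subseteq S$. Let $D$ be the first bound in the theorem. We show that $d_j(M_E)\le D$ whenever $C\subseteq E\subseteq S$, assuming this for all larger $E$. In the complex of Lemma \ref{lem:centralizers}, the assumption gives $d_j(C^t)\le D$ for $t\ge0$. Lemma \ref{lem:hopf}(b) and \eqref{eq:eE} give
\[
d_j(\HH^t)\le\dim X+e(E)+\eps_j(q(E))\le D.
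\]
By Lemma \ref{lem:complex}, $d_j(M_E)\le D$.

Finally, $G\subseteq L_C$, and $(L_C\times X)/G$ is open and closed in $Y^C$. So $CH^*_GX$ is a direct summand of $M_C$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $k_0$ be an algebraically closed field of characteristic not $p$. In view of Lemma \ref{lem:hopf}(c), our task is to construct primitives of high degree. They will be transfers from abelian subgroups of Heisenberg groups.

\begin{thm}\label{thm:sharp}
Let $n\ge1$ and $r=\lfloor\log_pn\rfloor$. There is a finite $p$-group $G\subseteq GL(n,k_0)$ with the following properties.
\begin{enumerate}[a)]
\item Over $k=k_0(t_0,\dots,t_n)$, there is a smooth $G$-variety $X$ with $d_j(CH^*_GX)=\dim X+b_j(n)$ for all $j$.
\item Over $k=k_0$, there is a smooth $G$-variety $X$ with $d_j(CH^*_GX)=\dim X+b_j(n)-r$ for all $j$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The group.} Write $n=q_1+\dots+q_s$, where $s=s(n)$, $q_i=p^{r_i}$, and $r_1=r$. Let $A=\mu_p^r$, with basic characters $y_1,\dots,y_r$. Let $B_i$ be the group of characters generated by $y_1,\dots,y_{r_i}$, and put $B=\prod B_i$. Let $H=\Gm^s\times A$, and let $h_1,\dots,h_s$ be the basic characters of $\Gm^s$. Let $V_i$ have a basis indexed by $b\in B_i$, on which $H$ acts by the characters $h_i+b$. The group $B$ permutes this basis through the translation action of $B_i$. This defines a subgroup
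\[
G=H\rtimes B\subseteq\prod GL(V_i)\subseteq GL(n),\qquad G/\Gm^s=A\times B.
\]
The map $G\to\Gm^s$, $(t,a,b)\mapsto t^p$, is a homomorphism. The kernel of its $p$th power is the finite $p$-group $G'=(\mu_{p^2}^s\times A)\rtimes B$. The ring $CH^*_{G'}X$ is the quotient of $CH^*_GX$ by the first Chern classes of $s$ characters that are $p$th powers, so the two rings are equal. It therefore suffices to work with $G$.

\emph{The variety.} Let $f=\sum_{i=0}^nt_ix_i^p$. Put $X'=\{f=1\}^r\subseteq(\mathbb A^{n+1})^r$ in case (a), and $X'=(\mathbb A^{n+1}-0)^r$ in case (b). In both cases $A$ acts freely on $X'$ by scalars. Choose an abelian variety $J$ over $k_0$ that contains $B$, and let $B$ act on it by translation. Let $G$ act on $X=X'\times J$ through $A\times B$.

Put $E=\mu_p^s\subseteq\Gm^s$. Then $L_E=\prod GL(V_i)$, $\zeta_i=c_{q_i}(V_i)$, and $q(E)=p^r$. The Hopf module $M=CH^*_GX$ satisfies
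\[
\overline M=CH^*_G\Big(X\times\prod(V_i-0)\Big)=CH^*Z,\qquad Z=\Big(X\times\prod\PP(V_i)\Big)\Big/(A\times B).
\]
This vanishes above degree $D=rn+\dim J+n-s$. Indeed, $D=\dim Z$ in case (a). In case (b) we have $D=\dim Z-r$, and Lemma \ref{lem:torus} applies to the scaling action of $\Gm^r$. By Lemma \ref{lem:hopf}, it remains to find a nonzero primitive of degree $D$ in $M$.

\emph{A primitive class.} Let $N=\F_p[h_1,\dots,h_s,y_1,\dots,y_r]/(y_1^{n+1},\dots,y_r^{n+1})$. This ring maps to $CH^*_HX$, because $X'\subseteq(\mathbb A^{n+1}-0)^r$. Define
\[
\tau\colon N\to M,\qquad \tau(v)=\tr_H^G\big(v\cdot[X'\times0]\big).
\]
This is a map of comodules, where $\Delta h_i=h_i\otimes1+1\otimes h_i$ and the $y_l$ are primitive. The group $B$ acts on $N$ by translating each $h_i$ by the elements of $B_i$. All $k_0$-points of $J$ have the same class modulo $p$, since zero-cycles of degree zero form a divisible group. Hence $\tau$ factors through the coinvariants $N_B$.

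Put $\eta=(y_1\cdots y_r)^n$ and $u=\eta\prod h_i^{q_i-1}$. Then $\tau(u)$ has degree $D$. To prove that it is primitive, it suffices to show that every monomial $v=\eta\prod h_i^{a_i}\neq u$ with all $a_i<q_i$ is zero in $N_B$.

The monomials of degree less than $q_i$ in each $h_i$ span a $B$-stable subspace $N'\subseteq N$. Since $\zeta_i$ restricts to $\prod_{b\in B_i}(h_i+b)$, this subspace maps isomorphically onto the Artinian complete intersection $N/(\zeta_1,\dots,\zeta_s)$. The socle of that ring is spanned by the invariant element $u$. So multiplication gives a perfect $B$-invariant pairing on $N'$, and $v$ vanishes in $N'_B$ if it is orthogonal to the invariants of complementary degree. That degree is positive and at most $n$, and $N$ has no relations in such degrees. A polynomial of degree less than $q_i$ in $h_i$ that is unchanged by $q_i$ distinct translations of $h_i$ does not involve $h_i$. The invariants in question therefore lie in the ideal $(y_1,\dots,y_r)$, which annihilates $v$.

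\emph{Nonvanishing.} Push the image of $\tau(u)$ in $CH^*Z$ forward along the proper map $Z\to X'/A$. By the projective bundle formula, the result is $\pm\eta$. In case (b), $CH^*(X'/A)=\F_p[y_1,\dots,y_r]/(y_l^{n+1})$, so $\eta\neq0$.

In case (a), $X'/A=(\PP^n-\{f=0\})^r$, and $\pm\eta$ is the class of a rational point. It is nonzero provided that every closed point of $\{f=0\}$ has degree divisible by $p$. If this failed, $f$ would have a nontrivial zero over an extension of $k_0((t_0))\cdots((t_n))$ of degree prime to $p$. The valuation of this Henselian field, with value group $\Z^{n+1}$, extends to a valuation with values in $\Z_{(p)}^{n+1}$. The nonzero terms $t_ix_i^p$ then have distinct valuations modulo $p$, so their sum cannot vanish.
\end{proof}

We turn to the case where $X$ is a point. From now on $k=k_0$.

\begin{thm}\label{thm:point}
Let $r_1,\dots,r_m\ge1$ and $q_i=p^{r_i}$. There is a finite $p$-group $G$ with a faithful representation of degree $\sum(q_i+2r_i)$ such that
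\[
d_0(CH^*_G)\ge\sum_i(q_i-p+1).
\]
If $m=1$ and $r_1\ge2$, then, with $q=q_1$,
\[
q-p+1+\eps_j(q)\le d_j(CH^*_G)\le q-1+\eps_j(q)\qquad\text{for all }j.
\]
\end{thm}

For $p=2$ and $m=1$, these groups attain the first bound of Theorem \ref{thm:upper}, with $c=2r_1+1$. In particular they attain Totaro's bound $n-c$.

For $q=p^r$ with $r\ge1$, let $G_r=H\rtimes B$ be the group constructed in the proof of Theorem \ref{thm:sharp} for $n=q$. Thus $H=\Gm\times A$, and $B$ is the character group of $A$. Let $G_r$ act on $O_r=\Gm^{2r}$ by translation through $A\times B\cong\mu_p^{2r}$. For a subgroup $G'\subseteq G_r$, the ring $CH^*_{G'}O_r$ is the quotient of $CH^*_{G'}$ by the first Chern classes of the characters of $A\times B$. In particular, $CH^*_HO_r=\F_p[h]$. Put
\[
\theta_r=\tr_H^{G_r}(h^{q-p+1})\in CH^*_{G_r}O_r.
\]

\begin{lem}\label{lem:segre}
The class $\theta_r$ is primitive for the central subgroup $\mu_p\subseteq\Gm$.
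\end{lem}

\begin{proof}
The kernel of the transfer is a subcomodule of $\F_p[h]$. So if it contains $h^a$, it contains every $h^{a'}$ with $\binom a{a'}\not\equiv0\pmod p$. By Lucas's theorem, it suffices to show that it contains $h^{q-p+1-p^i}$ for $0\le i<r$. This exponent is congruent modulo $p^{i+1}$ to
\[
a=(p-1)(p^i-1).
\]
Let $B(i)\subseteq B$ be generated by $y_1,\dots,y_i$, and put $G(i)=H\rtimes B(i)$. Let $V(i)$ be the representation of $G(i)$ induced from $h$. The top Chern class of $V(i+1)$ restricts to $h^{p^{i+1}}$ in $CH^*_HO_r$. By the projection formula, it is enough to prove that $\tr_H^{G(i+1)}(h^a)=0$. For $i=0$ this says that $p=0$, so let $i\ge1$.

The decomposition $B(i+1)=B(i)\times\Z/p$ gives $V(i+1)=V(i)\otimes k^p$. The cone $\Omega$ of tensors of rank at most one is stable under $G(i+1)$ and under $GL(p^i)\times GL(p)$. It has codimension $a$ and degree $\binom{p^i+p-2}{p-1}$. In $CH^*_{G(i)}O_r$, the Chern classes of the factor $k^p$ vanish. The class $[\Omega]$ is therefore given there by an integral symmetric polynomial $\varphi$ in the Chern roots $x_b$, $b\in B(i)$, of $V(i)$, with $\varphi(1,\dots,1)=\deg\Omega$. Since $a$ is prime to $p$, the group $B(i)$ permutes the monomials of degree $a$ freely. Hence $\varphi=\sum_{b\in B(i)}b\psi$ for an integral polynomial $\psi$, and
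\[
\psi(1,\dots,1)=\frac1{p^i}\binom{p^i+p-2}{p-1}\not\equiv0\pmod p.
\]

Let $P=\Gm\wr B(i)$ act on $\Gm^i$ through $B(i)\cong\mu_p^i$. We claim that the restriction $CH^*_P(\Gm^i)\to\F_p[x_b]$ to the torus $P^0$ is injective. The source is computed by the schemes $(\Gm^i\times(\PP^N)^{B(i)})/B(i)$ for large $N$. Stratify them by the orbits of the product cells. Each stratum is a vector bundle over a torus, so the closures of the strata span the Chow groups. These closures restrict to distinct orbit sums of monomials, which are linearly independent. This proves the claim.

It follows that $\varphi=\tr_{P^0}^P\psi$ in $CH^*_P(\Gm^i)$. Pull this back along the map $G(i)\to P$ given by $V(i)$ and the equivariant projection $O_r\to\Gm^i$. We obtain
\[
[\Omega]\big|_{G(i)}=\psi(1,\dots,1)\,\tr_H^{G(i)}(h^a).
\]
The transfer of the left side to $G(i+1)$ is $p[\Omega]=0$.
\end{proof}

Now let $G=\prod G_{r_i}$ and $O=\prod O_{r_i}$, and let $V_i$ be the defining representation of $G_{r_i}$. Put $\rho=2\sum r_i$, so that $O=\Gm^\rho$ and $G/\Gm^m\cong\mu_p^\rho$. Let $\theta\in CH^*_GO$ be the product of the classes $\theta_{r_i}$, and put
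\[
Z=\Big(O\times\prod(V_i-0)\Big)\Big/G=\Big(O\times\prod\PP(V_i)\Big)\Big/\mu_p^\rho.
\]
The next proof uses the familiar restrictions that $K$-theory places on cycles on Severi--Brauer varieties (cf.\ \cite{Karpenko}).

\begin{lem}\label{lem:nonzero}
The image of $\theta$ in $CH^*Z$ is not zero.
\end{lem}

\begin{proof}
Put $Q=\prod q_i$, and let $l\in\{1,\dots,p-1\}^m$. In a representation of $G$ on which $\Gm^m$ has weight $-l$, the product of the groups $B$ permutes the eigenspaces of the product of the groups $A$ freely. So the dimension is divisible by $Q$. Since $O$ is open in a representation, the Grothendieck group of $G$-equivariant coherent sheaves on $O$ is generated by representations. Hence every such sheaf of weight $-l$ has rank divisible by $Q$.

Let $W$ be a subvariety of dimension $m(p-2)$ of the generic fiber of $Z\to O/\mu_p^\rho$. Its closure corresponds to a $G$-stable subscheme $W'\subseteq O\times\prod\PP(V_i)$. Apply the previous paragraph to the higher direct images of $\mathcal O_{W'}(l)$ on $O$. It shows that the Hilbert polynomial of $W$, computed in the geometric generic fiber $\prod\PP(V_i)$, takes values in $Q\Z$ on $\{1,\dots,p-1\}^m$. Taking the $(p-2)$th difference in each variable, we find that
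\[
\deg\Big([W]\cdot\prod h_i^{p-2}\Big)\in Q\Z.
\]
The transfers defining $\theta$ give an integral class whose restriction to the geometric generic fiber is $Q\prod h_i^{q_i-p+1}$. For this class the degree above is $\pm Q$. It is therefore not divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Using the $p$th power map $\mu_{p^2}^\rho\to\mu_p^\rho$, form
\[
\widetilde G=G\times_{\mu_p^\rho}\mu_{p^2}^\rho\subseteq\prod GL(V_i)\times\Gm^\rho.
\]
The group on the right is $L_E$ for the central subgroup $E=\mu_p^m\times\mu_p^\rho$ of $\widetilde G$. So $M=CH^*_{\widetilde G}$ is a Hopf module for $E$, and $q(E)=\max q_i$. Since $\Gm^\rho/\mu_p^\rho\cong O$, we have
\[
\overline M=CH^*_{\widetilde G}\Big(\Gm^\rho\times\prod(V_i-0)\Big)=CH^*Z.
\]
By Lemma \ref{lem:torus} for the action of $\Gm^\rho$, this vanishes above degree $\sum(q_i-1)$.

The characters of $G/\Gm^m$ become $p$th powers on $\widetilde G$, so the inflation $CH^*_G\to M$ factors through $CH^*_GO$. The image of $\theta$ in $M$ has degree $\sum(q_i-p+1)$. It is primitive by Lemma \ref{lem:segre} and nonzero by Lemma \ref{lem:nonzero}. Lemma \ref{lem:hopf} now gives all the stated bounds for $\widetilde G$, since $p-2<q/p$ when $q\ge p^2$. As in the proof of Theorem \ref{thm:sharp}, replacing $\Gm^m$ by $\mu_{p^2}^m$ gives a finite $p$-group with the same Chow ring.
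\end{proof}

\begin{cor}\label{cor:point}
Over $k_0$, the maximum of $d_0(CH^*_G)$ over all linear algebraic groups $G\subseteq GL(n)$ lies between $n-O_p(\log^2n)$ and $n-s(n)$. The same holds for the maximum over finite $p$-groups.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. For the lower bound, let $n$ be large and put $r=\lfloor\log_pn\rfloor$. Expand $n'=n-2pr^2$ in base $p$, and let $q_1,\dots,q_m$ be the powers of $p$ other than $1$ that occur, with multiplicity. Then $m\le(p-1)r$ and $\sum(q_i+2r_i)\le n$. Theorem \ref{thm:point} gives a finite $p$-subgroup of $GL(n)$ with $d_0\ge n'-(p-1)(m+1)$.
\end{proof}

\end{document}
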